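\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\HH{\mathbf{H}^2}
\newcommand\R{\mathbf{R}}
\newcommand\Z{\mathbf{Z}}
\newcommand\Q{\mathbf{Q}}
\newcommand\PP{\mathbf{P}}
\newcommand\F{\Z[\frac{1}{p}]}
\newcommand\Comm{\mathrm{Comm}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{An elementary proof of quasi-isometric rigidity for $PSL_2(\F)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Taback's theorem that each
quasi-isometry of $PSL_2(\F)$ lies at bounded distance from a commensurator.
Horospheres are detected by filling one family of loops and counting. The proof
uses neither coarse separation nor the rigidity theory of the
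Baumslag--Solitar groups.
\end{abstract}

\section{Introduction}

For many nonuniform lattices, the only quasi-isometries are those induced by
commensurators. R.~Schwartz discovered this in rank one \cite{S2}, and it was
extended to Hilbert modular groups and their relatives in \cite{FS} and
\cite{S1}. J.~Taback \cite{T} proved it for $PSL_2(\F)$, a nonuniform lattice
acting on the product of a hyperbolic plane and a tree. K.~Wortman later treated
all rank one $S$-arithmetic groups over number fields that involve a finite
place \cite{W}. His proof takes Taback's theorem as an input, and we know of no
proof of that theorem other than hers.

The argument of \cite{T} rests on three substantial results. These are the Coarse
Separation and Packing Theorems of Farb and Schwartz \cite{FS}, the description
by Farb and Mosher of the quasi-isometries of $BS(1,n)$ \cite{FM}, and the
comparison of word and Riemannian metrics by Lubotzky, Mozes and Raghunathan
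\cite{LMR}. We use none of them, and no result of \cite{T}. We assume only the
fundamental domain of the modular group, the basic properties of the
Bruhat--Tits tree, convexity of the metric in a CAT(0) space, and the Lebesgue
density theorem.

\subsection{Statement of results}

Throughout, $p$ is a prime and $\Gamma=PSL_2(\F)=SL_2(\F)/\{\pm1\}$.

\medskip\noindent
{\bf Theorem A (Main Theorem; Taback \cite{T}).}
{\it Each quasi-isometry of $\Gamma$ is at bounded distance from the
quasi-isometry induced by a commensurator. The natural homomorphism
$$\Comm(\Gamma)\longrightarrow QI(\Gamma)$$
is an isomorphism, and $\Comm(\Gamma)=PGL_2(\Q)$.}

\medskip
The group $PGL_2(\Q)$ is written $PSL_2(\Q)$ in \cite{T}; see
\S\ref{sec:comm}.

\subsection{An outline of the proof}

Let $B\cong BS(1,p^2)$ be the stabilizer of $\infty$ in $\Gamma$. We call its left
cosets {\em horospheres}. They are indexed by $\PP=\Q\cup\{\infty\}$. A {\em row}
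is a set $\{g,gu,\dots,gu^{N-1}\}$, where $u(z)=z+1$. Let $f$ be a quasi-isometry
of $\Gamma$.

\medskip\noindent
{\bf Step 1 (Covering a row).}
For each row of $N$ elements there is a loop of length $O(\log N)$, every filling
of which passes near every element of the row. On the other hand, any loop of
length $L$ can be filled near $O(L^2)$ horospheres. So $f$ sends the row into a
bounded neighborhood of $O(\log^2N)$ horospheres.

\medskip\noindent
{\bf Step 2 (Boundary detection).}
The set of points near two given horospheres grows linearly, while $B$ grows
exponentially. There is therefore too little room for $f(B)$ to pass from one
horosphere to another. It follows that $f$ permutes the horospheres, and so
induces a bijection $\phi$ of $\PP$.

\medskip\noindent
{\bf Step 3 (Action rigidity).}
Both $\phi$ and $\phi^{-1}$ send each $\Gamma$-orbit of tuples into finitely many
orbits. This property alone forces $\phi\in PGL_2(\Q)$, and $f$ is then close to
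conjugation by $\phi$.

\medskip\noindent
{\bf Relation to earlier work.}
The plan of first detecting horospheres and then studying their permutation comes
from \cite{S2,FS,S1,T}, and we keep the names used in \cite{T} for the two
theorems. The loops in Step~1 are the classical loops of exponential area in
$BS(1,n)$ \cite{E}; Taback used such loops to bound the Dehn function of $\Gamma$
from below \cite{T2}. Labelling a triangulated disc by translates of a Siegel set
is a device from work on Dehn functions; see Young \cite{Y}.
Lemma~\ref{lem:overlap} is a counting version of the closeness lines of \cite{T}.
Passing from a statement on most of a set to a statement everywhere, as in Step~2,
is familiar from \cite{EFW}, though we need no coarse differentiation. The use of
parallelograms in Step~3 is due to Schwartz \cite{S1}. It was adapted to $\F$ in
\cite{T} and revisited by Dymarz, Liu, Macura and Morris-Wright \cite{DLMM}.

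Two things are, as far as we know, new. One is the detection of horospheres in
Steps~1 and~2. The other is that Step~3 does not need the bilipschitz boundary
maps used in \cite{T,DLMM}, which is why \cite{FM} can be dropped.

\section{Preliminary material}

Put $n=p^2$. We regard elements of $\Gamma$ as M\"obius transformations, and set
$$a(z)=nz,\qquad u^t(z)=z+t\quad (t\in\textstyle\F).$$
We give $\Gamma$ the left invariant word metric $d$ of a finite generating set
containing $a$ and $u$, to be chosen in \S\ref{sec:action}. Constants, including
those implied by $O(\cdot)$, may always depend on $p$.

\subsection{Quasi-isometries}

Call $f:\Gamma\to\Gamma$ a {\em $K$-quasi-isometry}, where $K\ge1$, if there is a
map $\bar f:\Gamma\to\Gamma$ such that $f$ and $\bar f$ are $K$-Lipschitz, and
$f\bar f$ and $\bar ff$ move no point more than $K$. Since distinct points of
$\Gamma$ are at least $1$ apart, every quasi-isometry is a $K$-quasi-isometry for
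some $K$. The fibers of $f$ have diameter at most $2K$, and composing $f$ with a
left translation does not change $K$. The group $QI(\Gamma)$ consists of the
quasi-isometries of $\Gamma$, two being identified when they are a bounded
distance apart.

\subsection{Commensurators}
\label{sec:comm}

In \cite{T} the symbol $PSL_2$ denotes the adjoint algebraic group, whose points
over a field $k$ form $PGL_2(k)$. Accordingly we embed $\Gamma$ and $PGL_2(\Q)$
diagonally in $G=PGL_2(\R)\times PGL_2(\Q_p)$. The group $\Comm(\Gamma)$ consists
of those $h\in G$ for which $\Gamma\cap h^{-1}\Gamma h$ and
$\Gamma\cap h\Gamma h^{-1}$ have finite index in $\Gamma$. Conjugation by $h$ is an
isomorphism between these two subgroups, so it determines an element of
$QI(\Gamma)$. This is the homomorphism in Theorem~A. Neither side changes if
$\Gamma$ is replaced by a commensurable group such as $PGL_2(\F)$.

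\subsection{The geometry of $BS(1,n)$}
\label{sec:BS}

The group $B$ consists of the maps $g(z)=n^lz+b$ with $l\in\Z$ and $b\in\F$. We
identify $g$ with the interval $g[0,1)=[b,b+n^l)$, and call it a {\em tile}. A row
$\rho=\{gu^j:0\le j<N\}$ in $B$ is then a partition of the interval
$J(\rho)=g[0,N)$ into $N$ equal tiles.

A tile $g$ splits into the $n$ equal tiles $ga^{-1}u^j$, $0\le j<n$, each within
distance $n$ of $g$. Splitting every tile $k$ times turns $\rho$ into a row of
$Nn^k$ tiles, its {\em $k$th subdivision}. A tile is {\em standard} if it has the
form $[jn^l,(j+1)n^l)$ with $j,l\in\Z$. Since endpoints of tiles lie in $\F$, the
$k$th subdivision of a given row consists of standard tiles once $k$ is large.

The identity $u^{j+nm}=u^jau^ma^{-1}$ and expansion in base $n$ give
$d(1,u^j)\le(n+1)k$ for $0\le j<n^k$. Also $u^{j/n^k}=a^{-k}u^ja^k$. Hence:
\begin{itemize}
\item[(D1)] A row of $N\ge2$ elements has diameter $O(\log N)$.
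\item[(D2)] For $k\geq 1$, the $n^k$ elements $gu^{j/n^k}$, $0\le j<n^k$, form a
set of diameter $O(k)$.
\end{itemize}

\section{The geometry of $PSL_2(\F)$}

\subsection{The action on $\HH\times T$}
\label{sec:action}

Let $T$ be the Bruhat--Tits tree, whose vertices are the homothety classes of
$\Z_p$-lattices in $\Q_p^2$. We need the following facts \cite[II.1]{Se}.
\begin{itemize}
\item The vertices $v_l=[p^l\Z_p\times\Z_p]$, $l\ge0$, form a geodesic ray, and
the $\Gamma$-translates of the edge $[v_0,v_1]$ cover $T$.
\item For $g\in SL_2(\F)$ we have $d(v_0,gv_0)=2m$, where $m\ge0$ is least such
that $p^mg$ is an integer matrix. In particular $PSL_2(\Z)$ fixes $v_0$.
\end{itemize}
The group $\Gamma$ acts isometrically on the CAT(0) space $X=\HH\times T$, where
$\HH$ is the upper half plane. Let $o=(i,v_0)$, and consider the closed convex set
$$D=\{(z,t)\in X:\ |\re z|\le1,\ \im z\ge\tfrac12,\ d(t,v_0)\le2\}.$$
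The translates of the interior of $D$ cover $X$. Indeed, first move $t$ into
$[v_0,v_1]$, and then use $PSL_2(\Z)$ to move $z$ into the modular fundamental
domain.

\begin{lemma}
\label{lem:siegel}
Only finitely many $g\in\Gamma-B$ satisfy $d(D,gD)\le1$. The set
$S=\{g\in\Gamma:D\cap gD\ne\emptyset\}$ is finite.
\end{lemma}

\begin{proof}
Suppose that $(z,t)$ and $(z',t')$ lie in $D$, and that $g(z,t)$ is within $1$ of
$(z',t')$. Then $d(v_0,gv_0)\le5$, so the entries of $g$ lie in $p^{-2}\Z$.

If $g\notin B$, its lower left entry satisfies $|g_{21}|\ge p^{-2}$, so
$$\im z\cdot\im z'\le3\im z\cdot\im g(z)
=\frac{3(\im z)^2}{|g_{21}z+g_{22}|^2}\le3p^4 .$$
Thus $z$ and $z'$ lie in a fixed compact subset of $\HH$. This bounds the entries
of $g$, and leaves finitely many possibilities.

If $g\in B\cap S$, write $g(z)=n^lz+b$. The diagonal entries are $p^{\pm l}$, so
$|l|\le2$. We may take $g(z)=z'$, which gives $|b|\le1+n^2$. Again the entries are
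bounded.
\end{proof}

Since $X$ is connected, $S$ generates $\Gamma$. It contains $a$ and $u$, because
$ao$ and $uo$ lie in $D$. We use $S$ to define the word metric. The map
$g\mapsto go$ is Lipschitz, and a compact subset of $X$ meets only finitely many
translates of $D$.

\subsection{The horospheres}

The horosphere based at $\xi\in\PP$ is
$\sigma_\xi=\{g\in\Gamma:g(\infty)=\xi\}$. Thus $\sigma_\infty=B$ and
$g\sigma_\xi=\sigma_{g\xi}$. The finite sets $F_r=\{h(\infty):d(1,h)\le r\}$
exhaust $\PP$, and
\begin{equation}
\label{eq:near}
d(g,\sigma_\xi)\le r\iff g^{-1}\xi\in F_r .
\end{equation}

\begin{lemma}[Overlap]
\label{lem:overlap}
For each $r$ there is a constant $C_r$ with the following property. If
$\xi\ne\eta$ and $m\ge1$, then a subset of $\Gamma$ of diameter at most $m$ has at
most $C_rm$ elements within $r$ of both $\sigma_\xi$ and $\sigma_\eta$.
\end{lemma}

\begin{proof}
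Sort these elements $g$ into at most $|F_r|^2$ classes according to the pair
$(g^{-1}\xi,g^{-1}\eta)$. Fix $g$, and let $h$ range over its class. Then $g^{-1}h$
fixes both points of the pair. After conjugating the first point to $\infty$ by a
fixed element of $\Gamma$, the element $g^{-1}h$ becomes a map $z\mapsto n^lz+b$
with a prescribed finite fixed point. So $h$ is determined by $l$. The trace of
$g^{-1}h$ is $\pm(p^l+p^{-l})$, and matrix entries grow at most exponentially with
word length. Hence $|l|=O(m)$.
\end{proof}

\subsection{Filling loops near few horospheres}

A {\em loop} of length $L$ is a cyclic sequence $g_0,g_1,\dots,g_L=g_0$ in
$\Gamma$. It is an {\em edge loop} if consecutive terms are at most $1$ apart. To
add loops, we regard them as $1$-chains $\sum_j[g_j,g_{j+1}]$, with the
conventions $[g,h]=-[h,g]$ and $[g,g]=0$.

\begin{lemma}[Filling]
\label{lem:fill}
There is a constant $R_0$ such that each edge loop $\gamma$ of length $L\ge1$ is a
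sum of loops of diameter at most $1$, in such a way that the vertices of $\gamma$
and of these loops all lie within $R_0$ of a union of $O(L^2)$ horospheres.
\end{lemma}

\begin{proof}
For each $s\in S$, join $o$ to $so$ by two geodesic segments that meet in
$D\cap sD$. Translates of these finitely many paths form an $O(1)$-Lipschitz map
$c:\R/L\Z\to X$ that sends $[j-\frac12,j+\frac12]$ into $g_jD$. For
$0\le\tau\le L$, let $H(\theta,\tau)$ be the point a fraction $\tau/L$ of the way
along the geodesic from $c(0)$ to $c(\theta)$. By convexity of the metric
\cite[II.2.2]{BH}, the map $H$ is $O(1)$-Lipschitz. It defines a disc with boundary
$c$, whose image is covered by $O(L^2)$ sets of diameter at most $1$.

This compact image meets finitely many of the closed sets $gD$. So we can
triangulate the disc so finely that adjacent vertices never map into disjoint
translates of $D$. We include the integer points of the boundary among the
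vertices. Label each vertex by some $g$ for which it maps into $gD$, using the
label $g_j$ on the boundary arc $[j-\frac12,j+\frac12)$. The labels of each
oriented triangle form a loop of diameter at most $1$, and these loops sum to
$\gamma$.

If vertices labelled $g$ and $h$ map into the same one of our $O(L^2)$ sets, then
$d(D,g^{-1}hD)\le1$. By Lemma~\ref{lem:siegel}, $h$ lies within a fixed distance
$R_0$ of $gB$. So one horosphere suffices for each set.
\end{proof}

\subsection{A short loop around a long row}

\begin{lemma}[Linking]
\label{lem:link}
There are edge loops $\gamma_k$ of length $4k+4$, for $k\ge1$, with the following
property. For each $r$ there is an $r'$, independent of $k$, such that whenever
$\gamma_k$ is a sum of loops of diameter at most $r$ and $0\le j<n^k$, one of these
loops lies in the $r'$-ball about $u^j$.
\end{lemma}

\begin{proof}
Put $N=n^k$, so that $a^ku=u^Na^k$. Let $\gamma_k$ be the loop
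$$1,a,\dots,a^k,\quad u^Na^k,\dots,u^Na,u^N,\quad
u^{N+1},u^{N+1}a,\dots,u^{N+1}a^k,\quad ua^k,\dots,ua,u .$$
Since $u^0$ is adjacent to $u^1$, we may assume $1\le j<N$. Let $T^+$ be the
component of $T-\{v_0\}$ that contains $v_1$. Let $\chi,\psi:\Gamma\to\{0,1\}$ be
the indicator functions of the conditions $\re g(i)>j$ and $gv_0\in T^+$
respectively. Define an additive function on $1$-chains by
$$\omega[g,h]=\psi(g)\chi(h)-\chi(g)\psi(h).$$
If $\chi$ or $\psi$ is constant on a loop, then the sum telescopes and $\omega$
vanishes on that loop.

For $1\le l\le k$ we have $u^Na^lv_0=a^lu^{N/n^l}v_0=a^lv_0=v_{2l}\in T^+$. The
element $u$ fixes $v_0$ and moves $v_1$, so $u^{N+1}a^lv_0=ua^lv_0\notin T^+$. Also
$\re u^ma^l(i)=m$. Along $\gamma_k$ the pair $(\chi,\psi)$ therefore takes the
successive values
$$(0,0),\ (0,1),\ (1,1),\ (1,0),\ (0,0),$$
apart from repetitions, and $\omega(\gamma_k)=2$. Hence on one of the small loops
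neither $\chi$ nor $\psi$ is constant.

Let $g$ be a vertex of that loop and put $h=u^{-j}g$. In what follows, all bounds
depend only on $r$. Since $\psi$ is not constant, $d(v_0,hv_0)=d(v_0,gv_0)$ is
bounded. So the entries of $h$ lie in $p^{-m}\Z$ for a bounded $m$. Since $\chi$ is
not constant, $h(i)$ is a bounded distance from the imaginary axis. So
$\re h(i)/\im h(i)=h_{11}h_{21}+h_{12}h_{22}$ is bounded. Now
$$(h_{11}^2+h_{12}^2)(h_{21}^2+h_{22}^2)=1+(h_{11}h_{21}+h_{12}h_{22})^2,$$
and each factor on the left is at least $p^{-2m}$. Thus the entries of $h$ are
bounded, and $h$ lies in a finite set that depends only on $r$.
\end{proof}

\section{The Boundary Detection Theorem}
\label{sec:BDT}

In this section $f$ is a $K$-quasi-isometry of $\Gamma$, and constants may depend
on $K$. Our goal is the following.

\begin{theorem}[Boundary Detection]
\label{thm:BDT}
There are a bijection $\phi$ of $\PP$ and a constant $R_1$ such that, for every
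$\xi\in\PP$, the set $f(\sigma_\xi)$ lies within $R_1$ of $\sigma_{\phi(\xi)}$ and
the set $\bar f(\sigma_\xi)$ lies within $R_1$ of $\sigma_{\phi^{-1}(\xi)}$.
\end{theorem}

\subsection{Covering a row}

\begin{proposition}[Covering]
\label{prop:cover}
There is a constant $R$ such that the image under $f$ of any row of $N\ge2$
elements lies within $R$ of a union of $O(\log^2N)$ horospheres.
\end{proposition}

\begin{proof}
After precomposing $f$ with a left translation and lengthening the row by a factor
of at most $n$, we may assume that the row is $\{u^j:0\le j<n^k\}$. Join the images
of consecutive vertices of $\gamma_k$ by edge paths of length at most $K$. This
gives an edge loop $\gamma'$ of length $O(k)$. Fill it by Lemma~\ref{lem:fill}, and
let $Y$ be the set of all vertices involved. Then $Y$ lies within $R_0$ of $O(k^2)$
horospheres.

Applying $\bar f$ to the filling writes $\bar f(\gamma')$ as a sum of loops in
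$\bar f(Y)$ of diameter at most $K$. For each edge $[g,h]$ of $\gamma_k$, let
$f(g)=y_0,\dots,y_l=f(h)$ be the corresponding path in $\gamma'$, and form the loop
$$g,\ h,\ \bar f(y_l),\ \dots,\ \bar f(y_0).$$
These loops have diameter at most $K^2+K$, and their sum is
$\gamma_k-\bar f(\gamma')$.

So $\gamma_k$ is a sum of loops of diameter at most $r=K^2+K$, each of which meets
$\bar f(Y)$. By Lemma~\ref{lem:link}, each $u^j$ in the row is within $r'$ of
$\bar f(Y)$. Therefore $f(u^j)$ is within $Kr'+K$ of $Y$.
\end{proof}

\subsection{From few horospheres to one}

For $\xi\in\PP$, consider the set of tiles
$$A_\xi=\{g\in B:\ d(f(g),\sigma_\xi)\le R\}.$$
For a row $\rho$ of tiles, let $\Xi(\rho)$ be the set of those $\xi$ for which
$A_\xi$ contains a tile of $\rho$. It is finite by (\ref{eq:near}). We use two
properties of the sets $A_\xi$.
\begin{itemize}
\item[(A1)] A row of $N\ge2$ tiles is contained in a union of $O(\log^2N)$ of
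the sets $A_\xi$.
\item[(A2)] Fix $r$. If $\xi\ne\eta$ and $m\ge1$, then a set of diameter at most
$m$ has $O(m)$ elements within $r$ of both $A_\xi$ and $A_\eta$. The implied
constant depends only on $p$, $K$ and $r$.
\end{itemize}
The first is Proposition~\ref{prop:cover}. The second follows from
Lemma~\ref{lem:overlap} with radius $R+Kr$, because $f$ is $K$-Lipschitz and its
fibers have bounded size.

We transfer the problem to the real line. Let $Z_\xi$ be the Borel set of those
$x\in\R$ such that all sufficiently short standard tiles containing $x$ belong to
$A_\xi$.

\begin{lemma}
\label{lem:most}
{\rm (a)} If $\xi\ne\eta$, then $Z_\xi\cap Z_\eta$ has measure zero.

{\rm (b)} There is an integer $M\ge10$, depending only on $p$ and $K$, such that
for every row $\rho$ of $M$ tiles, the sets $Z_\xi$ with $\xi\in\Xi(\rho)$ cover at
least $\frac9{10}$ of $J(\rho)$.
\end{lemma}

\begin{proof}
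(a) The standard tiles of length $n^{-k}$ in an interval $[j,j+1)$, $j\in\Z$, form
a row. By (D1) and (A2), only $O(k)$ of them belong to $A_\xi\cap A_\eta$. Their
union has measure $O(kn^{-k})$, which tends to zero. Each point of
$Z_\xi\cap Z_\eta\cap[j,j+1)$ lies in this union for all large $k$.

(b) Let $\rho_k$ be the $k$th subdivision of $\rho$, a row of $N_k=Mn^k$ tiles. By
(A1) there is a set $\Theta_k\subset\PP$ of size $O(\log^2N_k)$ with
$\rho_k\subset\bigcup_{\xi\in\Theta_k}A_\xi$. Call a tile of $\rho_k$ {\em bad} if
it is within $n$ of both $A_\xi$ and $A_\eta$ for two distinct
$\xi,\eta\in\Theta_k\cup\Theta_{k+1}$. There are $O(\log^4N_k)$ such pairs. By (D1)
and (A2), each pair accounts for $O(\log N_k)$ bad tiles. So the bad tiles of all
the subdivisions together cover a fraction of $J(\rho)$ that is at most
$$\sum_{k\ge0}O\Big(\frac{\log^5N_k}{N_k}\Big)=O(M^{-1/2}).$$
Choose $M\ge10$ so that this is at most $\frac1{10}$.

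Suppose that $x\in J(\rho)$ lies in no bad tile. Let $g_k$ be the tile of $\rho_k$
containing $x$, and choose $\xi_k\in\Theta_k$ with $g_k\in A_{\xi_k}$. Since
$d(g_k,g_{k+1})\le n$ and $g_k$ is not bad, $\xi_{k+1}=\xi_k$. Thus every $g_k$
belongs to $A_{\xi_0}$. Taking $k=0$ shows that $\xi_0\in\Xi(\rho)$. Since $g_k$ is
standard for large $k$, we also have $x\in Z_{\xi_0}$.
\end{proof}

\begin{lemma}
\label{lem:one}
One of the sets $Z_\xi$ has full measure in $\R$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:most}(b), some $Z_\xi$ has positive measure. Suppose that its
complement does too. By the Lebesgue density theorem, for large $l$ there are two
intervals of length $Mn^{-l}$ such that $Z_\xi$ fills more than half of one and
less than half of the other. Sliding one interval to the other, we find an interval
$J$ of this length, with left endpoint in the dense set $\F$, of which $Z_\xi$
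fills a fraction between $\frac13$ and $\frac23$. By Lemma~\ref{lem:most}(a), no
single $Z_\eta$ fills more than $\frac23$ of $J$.

We have $J=J(\rho)$ for a row $\rho=\{gu^j:0\le j<M\}$. For $t\in[0,1]\cap\F$,
consider the shifted row $\rho^t=\{gu^{t+j}:0\le j<M\}$. The interval $J(\rho^t)$
has the same length as $J$ and misses at most $\frac1M\le\frac1{10}$ of it. Apply
Lemma~\ref{lem:most}(b) to both rows, and then use (a). We find that the sets
$Z_\eta$ with $\eta\in\Xi(\rho)\cap\Xi(\rho^t)$ cover at least $\frac7{10}$ of $J$.
As $\frac7{10}>\frac23$, there are at least two such $\eta$.

So for every $t$, the element $gu^t$ is within $M$ of both $A_\eta$ and $A_{\eta'}$
for two distinct members $\eta,\eta'$ of the fixed finite set $\Xi(\rho)$. Take
$t=j/n^k$ with $0\le j<n^k$. Then (D2) and (A2) give $n^k=O(k)$ as $k\to\infty$,
which is absurd.
\end{proof}

\subsection{Proof of the Boundary Detection Theorem}

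Let $Z_\xi$ have full measure. By Lemma~\ref{lem:most}, every other $Z_\eta$ is
null, and so $\xi\in\Xi(\rho)$ for every row $\rho$ of $M$ tiles. Hence every
element of $B$ is within $M$ of $A_\xi$, and $f(B)$ lies within $R_1=R+KM$ of
$\sigma_\xi$.

The constant $R_1$ depends only on $p$ and $K$. We may therefore apply this
conclusion to $f$ and $\bar f$ precomposed with arbitrary left translations. We
obtain maps $\phi,\bar\phi:\PP\to\PP$ such that $f(\sigma_\xi)$ and
$\bar f(\sigma_\xi)$ lie within $R_1$ of $\sigma_{\phi(\xi)}$ and
$\sigma_{\bar\phi(\xi)}$ respectively, for every $\xi$.

It follows that $\sigma_\xi$ lies in a bounded neighborhood of
$\sigma_{\bar\phi\phi(\xi)}$. But $\sigma_\xi$ contains rows of $N$ elements and
diameter $O(\log N)$ for all $N\ge 2$. So Lemma~\ref{lem:overlap} forces
$\bar\phi\phi(\xi)=\xi$. In the same way $\phi\bar\phi(\xi)=\xi$. \qed

\section{Theorem A}
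\label{sec:A}

\subsection{Action rigidity}

Call a bijection $\phi$ of $\PP$ {\em compatible} if, for every $m$, both $\phi$
and $\phi^{-1}$ send each $\Gamma$-orbit of $m$-tuples into a finite union of
$\Gamma$-orbits.

\begin{theorem}[Action Rigidity]
\label{thm:AR}
Every compatible bijection $\phi$ of $\PP$ is given by an element of $PGL_2(\Q)$.
\end{theorem}

After composing with an element of $\Gamma$, we may assume that
$\phi(\infty)=\infty$. Call a subset of $\Q^m$ {\em small} if it meets only
finitely many $B$-orbits. Two tuples of rationals lie in the same $B$-orbit exactly
when they lie in the same $\Gamma$-orbit after $\infty$ is appended to each. So
$\phi$ and $\phi^{-1}$ send small sets to small sets.

\subsection{The Parallelogram Lemma}

Let $e$ be the reciprocal of a positive integer, and put $\Lambda=e\,\F$.

\begin{lemma}[Parallelogram Lemma]
\label{lem:par}
There is a $k\ge1$ such that, with $\epsilon=e/n^k$,
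$$\phi(x+\epsilon+e)-\phi(x+\epsilon)=\phi(x+e)-\phi(x)
\qquad\text{for all }x\in\Lambda .$$
\end{lemma}

\begin{proof}
Let $E=\{(x,x\pm n^le):x\in\Lambda,\ l\in\Z\}$. A power of $a$ takes any pair in $E$
to one with $l=0$, and $\Lambda/\F$ is finite. So $E$ is small, and hence so is
$\phi(E)$. The differences $\phi(y)-\phi(x)$ with $(x,y)\in E$ therefore lie in
finitely many cosets of $n^{\Z}$ in $\Q^\times$. The same is true of the set $W$ of
quotients of two such differences. Thus $W$ has only finitely many points in any
compact subset of $\R-\{0\}$. Choose $0<\delta<\frac12$ so that $1$ is the only
point of $W$ within $2\delta$ of $1$.

Define the {\em ratio} of a triple $(x,y,z)$ with $x\ne y$ to be $(z-x)/(y-x)$. It
is invariant under $B$. Let $V$ be the set of triples whose first two entries form
a pair in $\phi(E)$ and whose ratio lies in the finite set
$\{w\in W:\delta\le|w|\le1/\delta\}$. A triple is determined by its first two
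entries and its ratio, so $V$ is small. Hence $\phi^{-1}(V)$ is small, and only
finitely many ratios occur in it. Choose $k\ge1$ so that neither of $\pm n^{-k}$
occurs.

For $x\in\Lambda$, consider the parallelogram $x$, $x+e$, $x+e+\epsilon$,
$x+\epsilon$. The sides of its image are
\begin{align*}
s_1&=\phi(x+e)-\phi(x), & s_2&=\phi(x+e+\epsilon)-\phi(x+\epsilon),\\
t_1&=\phi(x+\epsilon)-\phi(x), & t_2&=\phi(x+e+\epsilon)-\phi(x+e).
\end{align*}
They satisfy $s_2-s_1=t_2-t_1$, and all their quotients lie in $W$. Each corner $y$
of the parallelogram, with its two neighbors, gives a triple
$(y,y\pm e,y\pm\epsilon)$ of ratio $\pm n^{-k}$. The image of this triple is not in
$V$. So none of the four numbers $|t_j/s_l|$ lies in $[\delta,1/\delta]$.

Suppose that $s_1$ has the largest absolute value among the four sides. Then $|t_1|$
and $|t_2|$ are less than $\delta|s_1|$, so $|s_2/s_1-1|<2\delta$, and therefore
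$s_2=s_1$. If another side is largest, the same argument gives $s_1=s_2$ or
$t_1=t_2$, and these two equations are equivalent.
\end{proof}

\subsection{Proof of the Action Rigidity Theorem}

By Lemma~\ref{lem:par}, the function $\phi(x+e)-\phi(x)$ on $\Lambda$ has period
$\epsilon$, and hence period $e=n^k\epsilon$. So $\phi$ is affine on $e\Z$. This set
contains $0$ and $1$, so
$$\phi(x)=\phi(0)+x\,(\phi(1)-\phi(0))\qquad\text{for }x\in e\Z.$$
Every rational number lies in $e\Z$ for some $e$. Thus $\phi$ is an affine bijection
of $\Q$. \qed

\subsection{Proof of Theorem A}

Let $f$ be a $K$-quasi-isometry of $\Gamma$, and let $\phi$ be given by
Theorem~\ref{thm:BDT}. Fix $\xi\in\PP$ and put $r=d(1,\sigma_\xi)$. Each
$g\in\Gamma$ is within $r$ of $\sigma_{g\xi}$, so $f(g)$ is within $Kr+R_1$ of
$\sigma_{\phi(g\xi)}$. By (\ref{eq:near}),
\begin{equation}
\label{eq:finite}
\{f(g)^{-1}\phi(g\xi):g\in\Gamma\}\quad\text{is finite for each }\xi\in\PP .
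\end{equation}
Applying this to each entry of a tuple shows that $\phi$ sends the orbit of the
tuple into finitely many orbits. The same argument applies to $\bar f$ and
$\phi^{-1}$. So $\phi$ is compatible, and by Theorem~\ref{thm:AR} it is given by
some $\alpha\in PGL_2(\Q)$.

A M\"obius transformation is determined by its values at $0$, $1$ and $\infty$. By
(\ref{eq:finite}), the elements $f(g)^{-1}\alpha g$ therefore form a finite set. By
part (a) of the Appendix, $\alpha$ is a commensurator. As $g$ ranges over the finite
index subgroup $\Gamma\cap\alpha^{-1}\Gamma\alpha$, the elements
$f(g)^{-1}\alpha g\alpha^{-1}$ form a finite subset of $\Gamma$. This says that
$d(f(g),\alpha g\alpha^{-1})$ is bounded, so $f$ and $\alpha$ define the same element
of $QI(\Gamma)$.

Thus the subgroup $PGL_2(\Q)$ of $\Comm(\Gamma)$ maps onto $QI(\Gamma)$. By part (b)
of the Appendix, the map $\Comm(\Gamma)\to QI(\Gamma)$ is injective. It is therefore
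an isomorphism, and $\Comm(\Gamma)=PGL_2(\Q)$. \qed

\section*{Appendix}

For completeness we prove the two standard facts about commensurators used above.

\medskip\noindent
{\bf Proposition.} {\it {\rm (a)} $PGL_2(\Q)\subset\Comm(\Gamma)$.
{\rm (b)} The homomorphism $\Comm(\Gamma)\to QI(\Gamma)$ is injective.}

\begin{proof}
(a) Represent $\alpha\in PGL_2(\Q)$ by an integer matrix of determinant $m\ne0$, so
that $m\alpha^{-1}$ is also an integer matrix. The elements of $SL_2(\F)$ of the
form $g=1+mY$, where $Y$ has entries in $\F$, make up a congruence subgroup of
finite index. For such $g$, the matrix
$\alpha g\alpha^{-1}=1+\alpha Y(m\alpha^{-1})$ lies in $SL_2(\F)$, and so does
$\alpha^{-1}g\alpha$.

(b) Let $h$ lie in the kernel. Then $g^{-1}hgh^{-1}$ takes finitely many values as
$g$ ranges over a finite index subgroup of $\Gamma$. So $h$ has finitely many
conjugates under that subgroup, and hence centralizes a finite index subgroup of
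$\Gamma$. For each $\xi\in\{0,1,\infty\}$, the latter contains a nontrivial
unipotent element fixing $\xi$. Over $\R$ and over $\Q_p$, this element has no other
fixed point on the projective line. Both coordinates of $h$ therefore fix $0$, $1$
and $\infty$, and $h=1$.
\end{proof}

\end{document}
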